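\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{result}[proposition]{Result}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cQ}{\mathcal{Q}}
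\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\itr}{int}

\begin{document}

\title[A short proof of the envelope representation]{A short proof of the envelope representation for Hamilton--Jacobi equations from spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-B.~Chen \cite{Chen} proved that the viscosity solution of the infinite-dimensional Hamilton--Jacobi equation of vector spin glasses is, at each point, an average of the affine solutions tangent to the initial condition. He obtained a matching formula for limits of derivatives of the finite-dimensional approximations. We give a short proof of both theorems under the same hypotheses. We compare the solution with its translates and dilates, and obtain the measure from the Hahn--Banach theorem. No viscous approximation, adjoint equation or extension of the initial condition is needed. The argument also places the measure on an explicit compact set, and it represents the derivative of the solution itself at every point of Gateaux differentiability, which was left open in \cite{Chen}.
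\end{abstract}

\maketitle

\section{Introduction}

Sections~\ref{s.background} and~\ref{s.equation} recall where the equation comes from; only their notation is used later. Section~\ref{s.envelope} gives the results informally and explains the proof. Section~\ref{s.related} identifies the sources of the ideas involved, and Section~\ref{s.outline} describes the rest of the paper.

\subsection{Background on spin glasses}\label{s.background}

A mean-field vector spin glass is given by a centered Gaussian field on configurations $\sigma\in\R^{D\times N}$ with covariance $N\xi(\sigma\sigma'^\intercal/N)$, for a function $\xi:\R^{D\times D}\to\R$. The basic problem is to find the limit of the free energy as $N\to\infty$. For convex $\xi$ the answer is a version of the Parisi formula. That formula does not cover non-convex models such as the bipartite one.

\subsection{The Hamilton--Jacobi equation}\label{s.equation}

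Let $S^D$ be the space of real symmetric $D\times D$ matrices with the Frobenius norm, ordered by the cone $S^D_+$ of positive semi-definite matrices. Write $L^r=L^r([0,1),S^D)$, and let $\cQ_2\subseteq L^2$ be the closed convex cone of increasing right-continuous paths with values in $S^D_+$. Mourrat \cite{MouParisi,MouNonconvex} proposed that the free energy, enriched by an external field indexed by $q\in\cQ_2$, converges to the solution of
\begin{equation}\label{e.hj}
\partial_t f-\bxi(\nabla f)=0\quad\text{on }[0,\infty)\times\cQ_2,\qquad f(0,\cdot)=\psi .
\end{equation}
Here $\bxi(p)=\int_0^1\xi(p(s))\dd s$, and $\psi$ is the free energy of a single spin. He proved one of the two bounds \cite{MouNonconvex,MouBound}. Chen and Xia \cite{CX} showed that \eqref{e.hj} is well posed in the viscosity sense. Chen and Mourrat \cite{CM} showed that the limit free energy, if it exists, is the value carried by a characteristic of~\eqref{e.hj}. This raised the question of how the viscosity solution is related to characteristics.

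\subsection{The envelope representation}\label{s.envelope}

The characteristic issued from $y\in\cQ_2$ carries the values of the affine solution
\begin{equation}\label{e.affine}
A_y(t,q)=\psi(y)+\la q-y,\nabla\psi(y)\ra+t\,\bxi(\nabla\psi(y)).
\end{equation}
Extending a finite-dimensional theorem of Evans \cite{EvansEnv}, Chen \cite{Chen} proved the following two results.

\begin{result}[Values]\label{r.1}
For each $(t,q)$, we have $f(t,q)=\int A_y(t,q)\dd\gamma_{t,q}(y)$ for some probability measure $\gamma_{t,q}$ on $\cQ_2$.
\end{result}

\begin{result}[Derivatives]\label{r.2}
Let $(a,p)$ be a limit of derivatives of the finite-dimensional approximations of $f$, taken at points that tend to $(t,q)$. Then $\gamma_{t,q}$ can be chosen so that, in addition, $(a,p)$ is the average of the slopes of the functions $A_y$.
\end{result}

The proof in \cite{Chen} constructs the measure. The equation is projected to finite dimensions, the initial condition is extended beyond the cone by a Whitney-type construction, the nonlinearity is mollified, and viscosity is added. The adjoint of the linearized equation then yields measures depending on four parameters, which are removed with the help of estimates on second derivatives, moments and supports.

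We prove the dual statement instead. A vector is an average of the points of a compact set as soon as no linear functional separates it from that set. The required inequalities come from symmetry: translations and dilations turn $f$ into the solutions
\begin{equation*}
f_w(t,q)=(1+\lambda)\,f\Big(\frac{t+\tau}{1+\lambda},\frac{q+h}{1+\lambda}\Big),\qquad w=(\lambda,\tau,h).
\end{equation*}
The derivative of $f_w(t,q)$ in $w$ at $w=0$ is $(f-t\partial_tf-\la q,\nabla f\ra,\partial_tf,\nabla f)$, the list of coefficients of the affine function tangent to $f$ at $(t,q)$. At a point $(0,y)$, that function is $A_y$. By the comparison principle, a bound on $f_w-f_{w'}$ at time zero persists at later times. To first order in $w$ and $w'$, this says that a linear inequality satisfied by the coefficients of all the $A_y$ is also satisfied by those of the tangent function at~$(t,q)$.

This argument runs directly in $L^2$, so Result~\ref{r.1} needs no approximating equation. It also applies to the derivative of $f$ itself, wherever that exists in the Gateaux sense. This last representation is discussed and left open in \cite[Section~1.3]{Chen}.

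\subsection{Other related works}\label{s.related}

The three quantities listed above are those that Evans \cite{EvansEnv} and Chen \cite{Chen} integrate against the solution of the adjoint equation. The adjoint method comes from \cite{EvansAdj}; Tran \cite{Tran} used it to represent solutions when the nonlinearity also depends on position.

Our tools are classical. Comparing a solution with its translates and rescalings is a standard way to bound derivatives; see for instance \cite{BC}. Cones of dependence for viscosity solutions go back to Crandall and Lions \cite{CL83}, and the use of Stegall's principle in comparison arguments follows \cite{CL85,CX}. Optimizing over the convex hull of a point and a convex set, as we do in Lemma~\ref{l.dep}, is the device behind the mean value inequality of Clarke and Ledyaev \cite{ClLe}. Lemma~\ref{l.P} refines the proof of a Lipschitz bound in \cite[Section~2.2]{CXcones}.

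On the probabilistic side, equations of the form \eqref{e.hj} have recently been used to identify the limit free energy of non-convex multi-species models \cite{CIM,CMsph,BM} and vector models \cite{CHI}. We use none of these results.

\subsection{Outline}\label{s.outline}

Section~\ref{s.def} contains the definitions, the precise statements and the well-posedness results that give them meaning. Section~\ref{s.analysis} shows that $f(t,q)$ depends only on the initial condition on a compact set, and that the finite-dimensional approximations solve the same equation as $f$. Section~\ref{s.proofs} carries out the symmetry argument. Result~\ref{r.1} needs only Lemmas~\ref{l.P} and~\ref{l.dep} and the first part of Proposition~\ref{p.main}.

\section{Definitions and main results}\label{s.def}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of each of $L^2$, $\R\times L^2$ and $\R\times\R\times L^2$. We set
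\begin{equation*}
Z=[0,\infty)\times\cQ_2,\qquad \cP=\{p\in\cQ_2:\ |p|_{L^\infty}\leq1\}.
\end{equation*}

\subsection{Differentiability and viscosity solutions}

Fr\'echet derivatives are taken relative to the domain of the function. All our domains are convex with dense affine hull, so these derivatives are unique. A function is \textbf{smooth} if it has a continuous derivative and its first-order Taylor remainder at each point is at most quadratic near that point. A function $u$ on $Z$ has \textbf{Gateaux derivative} $(a,p)\in\R\times L^2$ at $z$ if, for each $z'\in Z$,
\begin{equation*}
u(z+\eps(z'-z))=u(z)+\eps\la(a,p),z'-z\ra+o(\eps)\qquad\text{as }\eps\downarrow0 .
\end{equation*}

\begin{definition}[Viscosity solution]
Let $G$ be a subset of a Hilbert space $E$ and let $\sF:E\to\R$. A continuous $u:[0,\infty)\times G\to\R$ is a \textbf{viscosity solution} of $\HJ(G,\sF)$ if, for each smooth $\phi$ on $(0,\infty)\times G$, we have $\partial_t\phi\leq\sF(\nabla\phi)$ at the local maxima of $u-\phi$ in $(0,\infty)\times G$ and $\partial_t\phi\geq\sF(\nabla\phi)$ at its local minima. We write $\HJ(G,\sF;g)$ when $u(0,\cdot)=g$ is also required.
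\end{definition}

The \textbf{dual} of a cone $K\subseteq E$ is $K^*=\{e\in E:\la e,x\ra\geq0\text{ for all }x\in K\}$. A function $g$ is \textbf{$K^*$-increasing} if $x'-x\in K^*$ implies $g(x')\geq g(x)$.

\subsection{Precise statement of Result~\ref{r.1}}

Throughout we make the two assumptions of \cite{Chen}.
\begin{enumerate}[label={\rm(\Alph*)}]
\item\label{i.A} The function $\psi:\cQ_2\to\R$ is smooth, and $\nabla\psi$ is Lipschitz in the $L^2$-metric and takes values in $\cP$.
\item\label{i.B} The function $\xi:\R^{D\times D}\to\R$ is smooth, and $\nabla\xi$ restricts to an order-preserving map from $S^D_+$ to itself.
\end{enumerate}
Equation \eqref{e.hj} is interpreted as in \cite{CX,Chen}. Fix a \textbf{regularization} $\bar\xi:S^D_+\to\R$ of $\xi$. This is a function that equals $\xi$ on the matrices of $S^D_+$ with entries in $[-1,1]$, is Lipschitz, bounded below and increasing, has increasing increments $\bar\xi(\cdot+b)-\bar\xi$ for all $b\in S^D_+$, and is convex if $\xi$ is. Put
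\begin{equation}\label{e.H}
\sH(\kappa)=\inf\Big\{\int_0^1\bar\xi(q(s))\dd s:\ q\in\cQ_2,\ q-\kappa\in\cQ_2^*\Big\},\qquad\kappa\in L^2 .
\end{equation}
By \cite[Section~4]{CX}, $\sH$ is a real-valued Lipschitz function on $L^2$, it equals $\int_0^1\bar\xi(q(s))\dd s$ at each $q\in\cQ_2$, and $\HJ(\cQ_2,\sH;\psi)$ has a unique Lipschitz viscosity solution. We call this solution $f$. Note that
\begin{equation}\label{e.H=xi}
\sH=\bxi\quad\text{on }\cP .
\end{equation}
Finally, we set $c=\sqrt D\,\|\bar\xi\|_{\mathrm{Lip}}$ and $\cV=c\,\cP\subseteq\cQ_2$.

\begin{theorem}[Envelope representation]\label{t.1}
For every $(t,q)\in Z$, there is a Borel probability measure $\gamma_{t,q}$ on $\cQ_2$ with
\begin{equation*}
f(t,q)=\int_{\cQ_2}\Big(\psi(y)+\la q-y,\nabla\psi(y)\ra+t\,\bxi(\nabla\psi(y))\Big)\dd\gamma_{t,q}(y).
\end{equation*}
It can be taken to be a Dirac mass at a point of $q+t\cV$.
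\end{theorem}

Without its last sentence, this is \cite[Theorem~2.5]{Chen}. A Dirac mass suffices because the identity is scalar. We do not claim that the corresponding characteristic reaches $(t,q)$.

\subsection{Precise statement of Result~\ref{r.2}}

For $j\in\N$, let $\cL^j\subseteq L^2$ be the space of paths that are constant on each interval $[(i-1)2^{-j},i2^{-j})$. The orthogonal projection $\Pi_j$ onto $\cL^j$ averages over these intervals. Hence it maps $\cQ_2$ onto $\cQ_2^j=\cQ_2\cap\cL^j$ and $\cP$ into $\cP$, and $\Pi_j\kappa\to\kappa$ for each $\kappa\in L^2$. Interiors and duals of $\cQ_2^j$ are taken in $\cL^j$. In \cite{Chen}, the space $\cL^j$ is written in coordinates and embedded in $L^2$ by an isometry, which we suppress.

The approximations are defined through the following well-posedness theorem, which is part of \cite[Theorem~1.2]{CXcones} and is restated in \cite[Theorem~2.2]{CX}.

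\begin{theorem}[Chen--Xia]\label{t.CX}
Let $K$ be a pointed closed convex cone with nonempty interior in a finite-dimensional Hilbert space $E$. Let $g:K\to\R$ be Lipschitz and $K^*$-increasing, and let $\sF:E\to\R$ be locally Lipschitz and $K^*$-increasing on $K$. Among the Lipschitz functions on $[0,\infty)\times K$ that are $K^*$-increasing in space, exactly one is a viscosity solution of $\HJ(\itr K,\sF;g)$. If $\sF$ is locally Lipschitz and $K^*$-increasing on all of $E$, this function is also a viscosity solution of $\HJ(K,\sF;g)$.
\end{theorem}

By \ref{i.A} and \ref{i.B}, the restrictions of $\psi$ and $\bxi$ to $\cQ_2^j$ have gradients in $\cQ_2^j$, so they are $(\cQ_2^j)^*$-increasing. As in \cite{Chen}, we let $f_j$ be the solution of $\HJ(\itr\cQ_2^j,\bxi|_{\cL^j};\psi|_{\cQ_2^j})$ given by Theorem~\ref{t.CX}.

\begin{theorem}[Limits of derivatives]\label{t.2}
For each $j\in\N$, let $f_j$ be differentiable at $(t_j,x_j)\in(0,\infty)\times\itr\cQ_2^j$, and put $(a_j,p_j)=(\partial_tf_j,\nabla f_j)(t_j,x_j)$. The sequence $(a_j,p_j)_{j\in\N}$ is precompact in $\R\times L^2$. Suppose that $(t_j,x_j)\to(t,q)\in Z$, and let $(a,p)$ be any subsequential limit of $(a_j,p_j)$. Then there is a Borel probability measure $\gamma_{t,q}$ on $\cQ_2$, supported in $q+t\cV$, with
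\begin{equation}\label{e.t2}
\begin{gathered}
f(t,q)-\la q,p\ra-ta=\int_{\cQ_2}\big(\psi(y)-\la y,\nabla\psi(y)\ra\big)\dd\gamma_{t,q}(y),\\
a=\int_{\cQ_2}\bxi(\nabla\psi(y))\dd\gamma_{t,q}(y),\qquad p=\int_{\cQ_2}\nabla\psi(y)\dd\gamma_{t,q}(y).
\end{gathered}
\end{equation}
Moreover $a=\bxi(p)$, and hence $\int\bxi(\nabla\psi)\dd\gamma_{t,q}=\bxi\big(\int\nabla\psi\dd\gamma_{t,q}\big)$.
\end{theorem}

Apart from the information on the support, this is \cite[Theorem~2.9]{Chen}. The next statement comes at no extra cost.

\begin{theorem}[Derivatives of the solution]\label{t.3}
If $f$ has Gateaux derivative $(a,p)$ at $(t,q)\in Z$, then \eqref{e.t2} holds for some Borel probability measure $\gamma_{t,q}$ supported in $q+t\cV$.
\end{theorem}

\section{Analysis of the equation}\label{s.analysis}

Let $G$ be a closed convex set with $\cQ_2\subseteq G\subseteq L^2$. From now on, a \textbf{solution on $G$} means a Lipschitz viscosity solution of $\HJ(G,\sH)$. We use this term only for such sets $G$.

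\subsection{Basics}

Let $\sN(e)=\sup_{p\in\cP}\la p,e\ra$ for $e\in L^2$. Integrating $\nabla\psi$ along a segment gives
\begin{equation}\label{e.psi}
\psi(y')-\psi(y)\leq\sN(y'-y)\leq\|y'-y\|,\qquad y,y'\in\cQ_2 .
\end{equation}
The nonlinearity obeys a similar bound.

\begin{lemma}[Velocities]\label{l.P}
The convex sets $\cP$ and $\cV$ are compact in $L^2$, and
\begin{equation}\label{e.speed}
\sH(\kappa+e)-\sH(\kappa)\leq c\,\sN(e)=\max_{v\in\cV}\la v,e\ra,\qquad\kappa,e\in L^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $p\in\cP$ and a unit vector $b\in\R^D$, the function $s\mapsto b^\intercal p(s)b$ is increasing with values in $[0,1]$, and finitely many such functions determine $p$. Compactness follows from Helly's selection theorem and dominated convergence.

By continuity, it suffices to prove \eqref{e.speed} for bounded $e$. Take $M>|e|_{L^\infty}$, so that $0\leq\sN(e)<M$, and let $k=M\one_{[1-\sN(e)/M,\,1)}\mathrm{Id}\in\cQ_2$. Each path $\chi=\one_{[s,1)}bb^\intercal$, with $b$ a unit vector, belongs to $\cP$ and satisfies
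\begin{equation*}
\la\chi,e\ra\leq\min\{\sN(e),M(1-s)\}=\la\chi,k\ra .
\end{equation*}
By the spectral theorem, the nonnegative combinations of these paths include all step paths in $\cQ_2$, so they are dense in $\cQ_2$. Hence $k-e\in\cQ_2^*$. It follows that if $q$ is admissible for $\kappa$ in~\eqref{e.H}, then $q+k$ is admissible for $\kappa+e$. Therefore $\sH(\kappa+e)-\sH(\kappa)\leq\|\bar\xi\|_{\mathrm{Lip}}|k|_{L^1}=c\,\sN(e)$.
\end{proof}

\subsection{Domain of dependence}

The next lemma is the comparison principle in local form. Its proof uses Stegall's variational principle \cite{Stegall}: a bounded continuous function on a nonempty bounded closed convex subset of a Hilbert space attains its maximum after the addition of a suitable linear functional of arbitrarily small norm.

\begin{lemma}[Local comparison]\label{l.dep}
If $u_1$ and $u_2$ are solutions on $G_1$ and $G_2$, then
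\begin{equation*}
(u_1-u_2)(t,q)\leq\max_{y\in q+t\cV}(u_1-u_2)(0,y),\qquad(t,q)\in Z .
\end{equation*}
\end{lemma}

\begin{proof}
Call the right-hand side $m$, and suppose that $(u_1-u_2)(t,q)-\delta t>m$ for some $\delta>0$. The set
\begin{equation*}
\Gamma=\{(s,q+(t-s)v):\ s\in[0,t],\ v\in\cV\}\subseteq Z
\end{equation*}
is compact and convex. For $n\geq1$, consider
\begin{equation*}
u_1(z_1)-u_2(z_2)-\delta s-\tfrac n2\|z_1-z\|^2-\tfrac n2\|z_2-z\|^2
\end{equation*}
as a function of $z=(s,y)\in\Gamma$ and $z_i\in[0,\infty)\times G_i$ with $\|z_i-z\|\leq1$. After we add a linear functional of norm at most $1/n$, it has a maximizer $(z_1,z_2,z)$, which depends on $n$.

Replacing $z_i$ by $z$ cannot increase the value, and $u_i$ is Lipschitz, so $\|z_i-z\|=O(1/n)$. Replacing all three points by $(t,q)$ then gives
\begin{equation*}
(u_1-u_2)(z)\geq(u_1-u_2)(t,q)-\delta t-O(1/n).
\end{equation*}
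Thus $u_1-u_2>m$ at every limit point of $z$ in $\Gamma$, and no such point lies at time zero. For large $n$, the points $z,z_1,z_2$ therefore have positive times, and the constraints $\|z_i-z\|\leq1$ are inactive.

Put $(\alpha_1,\pi_1)=n(z_1-z)$ and $(\alpha_2,\pi_2)=n(z-z_2)$. Since $\sH$ is Lipschitz, the viscosity inequalities at $z_1$ and $z_2$ give
\begin{equation*}
\alpha_1-\alpha_2\leq\sH(\pi_1)-\sH(\pi_2)+O(1/n).
\end{equation*}
For $v\in\cV$ and $r\in[0,s]$, the point $z+r(-1,v)$ lies in $\Gamma$ because $\cV$ is convex. Differentiating at $r=0$ gives, uniformly in $v\in\cV$,
\begin{equation*}
\delta+\la v,\pi_1-\pi_2\ra\leq\alpha_1-\alpha_2+O(1/n).
\end{equation*}
The last two displays and \eqref{e.speed} yield $\delta\leq O(1/n)$, which is false for large $n$.
\end{proof}

\subsection{Finite-dimensional equations}

The following lemma is needed only for Theorem~\ref{t.2}. Its content is essentially known from \cite{CX}, and we derive it from Lemma~\ref{l.dep}.

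\begin{lemma}[Approximations]\label{l.fj}
The function $f_j^\uparrow(t,q)=f_j(t,\Pi_jq)$ is a solution on the cone $K_j=\cQ_2^j+(\cL^j)^\perp$. Wherever $f_j$ is differentiable in $(0,\infty)\times\itr\cQ_2^j$, we have $\nabla f_j\in\cP$. Finally,
\begin{equation}\label{e.fj-f}
|f_j(t,x)-f(t,x)|\leq t\max_{v\in\cV}\|v-\Pi_jv\|,\qquad t\geq0,\ x\in\cQ_2^j .
\end{equation}
\end{lemma}

\begin{proof}
For $e\in\cL^j$ we have $\sN(e)=\max_{p\in\Pi_j\cP}\la p,e\ra$, which is at most $0$ when $-e\in(\cQ_2^j)^*$. By \eqref{e.speed}, $\sH$ is then $(\cQ_2^j)^*$-increasing on all of $\cL^j$. Let $u$ be the solution of $\HJ(\cQ_2^j,\sH|_{\cL^j};\psi|_{\cQ_2^j})$ given by Theorem~\ref{t.CX}, and put $u^\uparrow(t,q)=u(t,\Pi_jq)$ for $q\in K_j$. Since $u^\uparrow$ is constant along $(\cL^j)^\perp$, a test function touching it has its spatial gradient in $\cL^j$ at the contact point. Restricting the test function to the translate of $\cL^j$ through that point shows that $u^\uparrow$ is a solution on $K_j$.

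We show that $u=f_j$. For $x\in\cQ_2^j$, the function $u^\uparrow(\cdot,x+\cdot)$ is a solution on $K_j-x$. Lemma~\ref{l.dep} at $(t,0)$, applied to two such translates, and \eqref{e.psi} give
\begin{equation*}
u(t,x')-u(t,x)\leq\sN(x'-x),\qquad x,x'\in\cQ_2^j .
\end{equation*}
At a point of $(0,\infty)\times\itr\cQ_2^j$, let $\pi\in\cL^j$ be the spatial gradient of $u$, or of a test function touching $u$ from either side. The display implies $\la\pi,e\ra\leq\sN(e)$ for all $e\in\cL^j$, so $\pi\in\Pi_j\cP\subseteq\cP$ by separation. By \eqref{e.H=xi}, $u$ therefore solves $\HJ(\itr\cQ_2^j,\bxi|_{\cL^j})$, and uniqueness in Theorem~\ref{t.CX} gives $u=f_j$. This proves the first two claims.

By Lemma~\ref{l.dep} for $f_j^\uparrow$ and $f$, in both orders, the left-hand side of \eqref{e.fj-f} is at most $\max_{v\in\cV}|\psi(x+t\Pi_jv)-\psi(x+tv)|$. We conclude by \eqref{e.psi}.
\end{proof}

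\section{Proofs of main results}\label{s.proofs}

All three theorems follow from one proposition. For a differentiable $g:\cQ_2\to\R$, set
\begin{equation*}
\Phi_g(y)=\big(g(y)-\la y,\nabla g(y)\ra,\ \sH(\nabla g(y)),\ \nabla g(y)\big)\in\R\times\R\times L^2 .
\end{equation*}
The affine function $A^g_y(z)=\la\Phi_g(y),(1,z)\ra$ is a solution on $L^2$, and at time zero it is tangent to $g$ at $y$. By \ref{i.A} and \eqref{e.H=xi}, $A^\psi_y$ is the function $A_y$ in \eqref{e.affine}, and the components of $\Phi_\psi$ are the three integrands in \eqref{e.t2}.

\begin{proposition}\label{p.main}
Let $u$ be a solution on a closed convex cone $K\supseteq\cQ_2$, and suppose that $g=u(0,\cdot)|_{\cQ_2}$ has a Lipschitz derivative. Let $z_0=(t,q)\in Z$.
\begin{enumerate}
\item\label{i.value} There is $y\in q+t\cV$ with $u(z_0)=A^g_y(z_0)$.
\item\label{i.der} If $u|_Z$ has Gateaux derivative $(a,p)$ at $z_0$, then there is a Borel probability measure $\mu$ on $\cV$ with
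\begin{equation}\label{e.bary}
\big(u(z_0)-\la q,p\ra-ta,\ a,\ p\big)=\int_\cV\Phi_g(q+tv)\dd\mu(v).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=q+t\cV$, a compact convex subset of $\cQ_2$, and $W=[0,\infty)\times Z$.

\textbf{Step 1.} For $w=(\lambda,k)\in W$, with $k=(\tau,h)\in Z$, define
\begin{equation*}
u_w(z)=(1+\lambda)\,u\Big(\frac{z+k}{1+\lambda}\Big).
\end{equation*}
The change of variables maps $(0,\infty)\times(K-h)$ onto a relatively open subset of $(0,\infty)\times K$. Applied to test functions, the same transformation preserves first derivatives at corresponding points. Hence $u_w$ is a solution on $K-h$, a set which contains $\cQ_2$. On affine functions, the transformation only adds a constant:
\begin{equation}\label{e.shift}
\text{if }B(z)=\la\zeta,(1,z)\ra,\quad\text{then }B_w=B+\la\zeta,w\ra .
\end{equation}

\textbf{Step 2.} We show that, for all $w,w'\in W$,
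\begin{equation}\label{e.key}
\limsup_{\eps\downarrow0}\frac{u_{\eps w}(z_0)-u_{\eps w'}(z_0)}{\eps}\leq\max_{y\in Y}\la\Phi_g(y),w-w'\ra .
\end{equation}
Let $L$ be a Lipschitz constant of $\nabla g$. Lemma~\ref{l.dep} for $u$ and $A^g_y$, in both orders, and Taylor's formula give
\begin{equation*}
|u-A^g_y|(s,x)\leq\tfrac L2\big(\|x-y\|+cs\big)^2,\qquad(s,x)\in Z,\ y\in\cQ_2 .
\end{equation*}
In $u_{\eps w}(0,y)$, the function $u$ is evaluated at a point of $Z$ within distance $O(\eps)$ of $(0,y)$, uniformly in $y\in Y$. We may thus replace $u$ by $A^g_y$ there at a cost $O(\eps^2)$, and \eqref{e.shift} gives
\begin{equation*}
u_{\eps w}(0,y)=g(y)+\eps\la\Phi_g(y),w\ra+O(\eps^2),\qquad\text{uniformly in }y\in Y .
\end{equation*}
The same holds for $w'$. Now \eqref{e.key} follows from Lemma~\ref{l.dep} for $u_{\eps w}$ and $u_{\eps w'}$.

\textbf{Step 3.} We prove \eqref{i.value}. For $w=(1,z_0)$ and $w'=0$, we have $u_{\eps w}(z_0)=(1+\eps)u(z_0)$ and $u_{\eps w'}=u$. Using \eqref{e.key} for this pair and for the reversed pair, we get
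\begin{equation*}
\min_{y\in Y}A^g_y(z_0)\leq u(z_0)\leq\max_{y\in Y}A^g_y(z_0).
\end{equation*}
The intermediate value theorem on the convex set $Y$ gives the claim.

\textbf{Step 4.} We prove \eqref{i.der}. Let $\zeta$ be the left-hand side of \eqref{e.bary}, so that $\la\zeta,(1,\cdot)\ra$ is the affine function tangent to $u$ at $z_0$. For $w=(\lambda,k)\in W$ and $\eps\leq1$, the point $(z_0+\eps k)/(1+\eps\lambda)$ lies on the segment from $z_0$ to $(z_0+k)/(1+\lambda)\in Z$, at distance $O(\eps)$ from $z_0$. Gateaux differentiability and \eqref{e.shift} thus give $u_{\eps w}(z_0)=u(z_0)+\eps\la\zeta,w\ra+o(\eps)$. By \eqref{e.key},
\begin{equation}\label{e.dual}
\la\zeta,\ell\ra\leq\max_{y\in Y}\la\Phi_g(y),\ell\ra
\end{equation}
for all $\ell\in W-W$. Since $\cQ_2-\cQ_2$ contains all step paths, \eqref{e.dual} extends by density to all $\ell\in\R\times\R\times L^2$.

As $\mu$ varies, the right-hand sides of \eqref{e.bary} form a convex set containing $\Phi_g(Y)$. This set is closed, because $\Phi_g$ is continuous and the probability measures on the compact set $\cV$ are weakly compact. By \eqref{e.dual}, no linear functional strictly separates $\zeta$ from it. By the Hahn--Banach theorem, it contains $\zeta$.
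\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.1} and~\ref{t.3}]
Apply Proposition~\ref{p.main} with $u=f$, $K=\cQ_2$ and $g=\psi$. Part~\eqref{i.value} gives Theorem~\ref{t.1} with $\gamma_{t,q}=\delta_y$. Part~\eqref{i.der} gives Theorem~\ref{t.3}, with $\gamma_{t,q}$ the image of $\mu$ under $v\mapsto q+tv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.2}]
By Lemma~\ref{l.fj}, $p_j\in\cP$. In finite dimensions, a viscosity solution satisfies its equation at interior points of differentiability \cite[Section~10.1.2]{EvansPDE}, so $a_j=\bxi(p_j)$. Thus $(a_j,p_j)$ lies in the graph of $\bxi$ over $\cP$, which is compact. This gives the precompactness and the identity $a=\bxi(p)$.

By Lemma~\ref{l.fj} again, $f_j^\uparrow$ is a solution on $K_j$. It has derivative $(a_j,p_j)$ at $(t_j,x_j)$, and its initial condition $\psi_j=\psi\circ\Pi_j$ has the Lipschitz derivative $\nabla\psi_j(y)=\Pi_j\nabla\psi(\Pi_jy)$. Proposition~\ref{p.main}~\eqref{i.der} gives probability measures $\mu_j$ on $\cV$ with
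\begin{equation}\label{e.baryj}
\big(f_j(t_j,x_j)-\la x_j,p_j\ra-t_ja_j,\ a_j,\ p_j\big)=\int_\cV\Phi_{\psi_j}(x_j+t_jv)\dd\mu_j(v).
\end{equation}
Pass to a subsequence along which $(a_j,p_j)\to(a,p)$ and $\mu_j$ converges weakly to a probability measure $\mu$ on $\cV$. The contractions $\Pi_j$ converge to the identity uniformly on compact sets, in particular on $\cP$, $\cV$ and $q+t\cV$. Hence $f_j(t_j,x_j)\to f(t,q)$ by \eqref{e.fj-f}. Since $\psi$, $\nabla\psi$ and $\sH$ are Lipschitz, we also get $\Phi_{\psi_j}(x_j+t_jv)\to\Phi_\psi(q+tv)$ uniformly in $v\in\cV$. The limit of \eqref{e.baryj} is \eqref{e.t2}, with $\gamma_{t,q}$ the image of $\mu$ under $v\mapsto q+tv$.
\end{proof}

\begin{remark}[Tightness]
In the last proof, the compactness of $\cV$ takes the place of \cite[Lemma~3.18]{Chen}, which deduces tightness in $L^2$ from a moment bound. That lemma needs a further hypothesis. For $D=1$, the paths $2^{j/2}\one_{[1-2^{-j},1)}\in\cQ_2^j$ have norm one, but their Dirac masses have no weakly convergent subsequence. The proof above shows that the main theorems of \cite{Chen} are unaffected.
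\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{BC} P.~B\'enilan and M.~G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, pages 23--39. Johns Hopkins Univ. Press, 1981.

\bibitem{BM} J.~Boursier and J.-C. Mourrat. Free energy of non-convex multi-species Ising spin glasses with external fields. arXiv:2610.18350, 2026.

\bibitem{Chen} H.-B. Chen. Envelope representation of Hamilton--Jacobi equations from spin glasses. arXiv:2412.20610, 2024.

\bibitem{CHI} H.-B. Chen, F.-H. Ho, and V.~Issa. Free energy of non-convex vector spin glasses. arXiv:2610.18744, 2026.

\bibitem{CIM} H.-B. Chen, V.~Issa, and J.-C. Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv:2606.16636, 2026.

\bibitem{CM} H.-B. Chen and J.-C. Mourrat. On the free energy of vector spin glasses with nonconvex interactions. \emph{Probab. Math. Phys.}, 6:1--80, 2025.

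\bibitem{CMsph} H.-B. Chen and J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710, 2026.

\bibitem{CXcones} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations with monotone nonlinearities on convex cones. arXiv:2206.12537, 2022.

\bibitem{CX} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations from mean-field spin glasses. \emph{Probab. Theory Related Fields}, pages 803--873, 2025. doi:10.1007/s00440-025-01386-5.

\bibitem{ClLe} F.~H. Clarke and Yu.~S. Ledyaev. Mean value inequalities in Hilbert space. \emph{Trans. Amer. Math. Soc.}, 344:307--324, 1994.

\bibitem{CL83} M.~G. Crandall and P.-L. Lions. Viscosity solutions of Hamilton--Jacobi equations. \emph{Trans. Amer. Math. Soc.}, 277:1--42, 1983.

\bibitem{CL85} M.~G. Crandall and P.-L. Lions. Hamilton--Jacobi equations in infinite dimensions. I. Uniqueness of viscosity solutions. \emph{J. Funct. Anal.}, 62:379--396, 1985.

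\bibitem{EvansAdj} L.~C. Evans. Adjoint and compensated compactness methods for Hamilton--Jacobi PDE. \emph{Arch. Ration. Mech. Anal.}, 197:1053--1088, 2010.

\bibitem{EvansPDE} L.~C. Evans. \emph{Partial Differential Equations}. American Mathematical Society, second edition, 2010.

\bibitem{EvansEnv} L.~C. Evans. Envelopes and nonconvex Hamilton--Jacobi equations. \emph{Calc. Var. Partial Differential Equations}, 50:257--282, 2014.

\bibitem{MouNonconvex} J.-C. Mourrat. Nonconvex interactions in mean-field spin glasses. \emph{Probab. Math. Phys.}, 2:281--339, 2021.

\bibitem{MouParisi} J.-C. Mourrat. The Parisi formula is a Hamilton--Jacobi equation in Wasserstein space. \emph{Canad. J. Math.}, 74:607--629, 2022.

\bibitem{MouBound} J.-C. Mourrat. Free energy upper bound for mean-field vector spin glasses. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59:1143--1182, 2023.

\bibitem{Stegall} C.~Stegall. Optimization of functions on certain subsets of Banach spaces. \emph{Math. Ann.}, 236:171--176, 1978.

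\bibitem{Tran} H.~V. Tran. Representation formulas and large time behavior for solutions to some nonconvex Hamilton--Jacobi equations. arXiv:2505.01377, 2025.

\end{thebibliography}

\end{document}
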